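\documentclass[11pt,a4paper]{article}

\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\pmone}{\{-1,+1\}}
\newcommand{\GL}{\mathrm{GL}_n(\mathbb{F}_2)}
\newcommand{\dL}{\delta_{\mathcal{L}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\hat}{\widehat}

\title{\bfseries Spectral Norm, Random Restriction, and\\ Linear Isomorphism Testing without a Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
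Two functions $f,g:\F^n\to\pmone$ are \emph{linearly isomorphic} when an invertible linear change of variables turns one into the other. Suppose that $g$ is known and has spectral norm at most $m$, while $f$ can only be queried. Datta, Ghosh, Kayal, Paraashar and Roy proved that $\widetilde O((m/\omega)^4)$ non-adaptive queries decide whether $f$ is $\epsilon$-close to a linear isomorph of $g$ or $(\epsilon+\omega)$-far from all of them. Their proof builds a local list corrector for the large Fourier coefficients of $f$.

We give a short, elementary proof, which also removes the logarithmic factors. The tester samples $O((m/\omega)^4)$ points of one random subspace and computes their empirical Fourier transform. Its analysis is one moment computation and Hoeffding's inequality. We also prove the accompanying $\Omega(m^2)$ adaptive lower bound directly, without communication complexity.
\end{abstract}

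\section{Introduction}

Linear isomorphism captures the idea that two Boolean functions are the same up to the choice of a basis: $f,g:\F^n\to\pmone$ are linearly isomorphic if $f\circ A=g$ for some $A\in\GL$. The extent to which this fails is measured by
\[
\dL(f,g):=\min_{A\in\GL}\ \Pr_{x\sim\F^n}[f(Ax)\neq g(x)].
\]
This paper concerns the number of values of $f$ that must be read to approximate $\dL(f,g)$.

\begin{definition}[\textsc{$(\epsilon,\omega)$-Tolerant Linear Isomorphism Testing}]
Fix $\epsilon\ge0$, $\omega>0$ and a known function $g:\F^n\to\pmone$. A \emph{tester for $g$} is a randomized algorithm that queries an unknown $f:\F^n\to\pmone$ and satisfies the following.
\begin{itemize}
\item \textbf{(Yes)} If $\dL(f,g)\le\epsilon$, it accepts with probability at least $2/3$.
\item \textbf{(No)} If $\dL(f,g)\ge\epsilon+\omega$, it rejects with probability at least $2/3$.
\end{itemize}
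It is \emph{non-adaptive} if it chooses all its queries before seeing any answer.
\end{definition}

Only queries are counted. The governing parameter is an upper bound $m$ on the \emph{spectral norm} $\|\hat g\|_1=\sum_\alpha|\hat g(\alpha)|$.

\subsection{Related Works}

Wimmer and Yoshida~\cite{WY13} obtained a tolerant tester with $\widetilde O((m/\omega)^{24})$ queries. They used implicit learning~\cite{DLM07} in the Fourier-analytic form developed by Gopalan et al.~\cite{GOSSW11}. Datta, Ghosh, Kayal, Paraashar and Roy~\cite{DGKPR26} reduced the exponent to $4$ by refining this approach into their \emph{Economical Sieve}. We know of no other proof of their bound. They also proved an $\Omega(m^2)$ lower bound for constant $\omega$, improving on Grigorescu, Wimmer and Xie~\cite{GWX13}. That proof is a reduction to a theorem of Sherstov and Storozhenko~\cite{SS24} on the communication complexity of approximating matrix rank.

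Restriction to a random subspace is an established tool, and our argument has several close relatives. Haviv and Regev~\cite{HR15} test Booleanity of Fourier-sparse functions by restricting and then sampling inside the subspace. Alekseychuk and Konyushok~\cite{AK13} compose $f$ with a random linear map to test Fourier dimension, and Chen~\cite{Chen26} extends their method to tolerant testing. Bhattacharyya, Grigorescu, Raghavendra and Shapira~\cite{BGRS12} show that random restriction nearly preserves individual Fourier coefficients and the fourth moment of the spectrum. Hatami and Lovett~\cite{HL13} estimate the distance to testable affine-invariant properties by following the structured and the pseudorandom part of $f$ separately through a restriction, with bounds coming from regularity lemmas. Our Lemma~\ref{lem:restriction} is an elementary, quantitative instance of their plan.

\subsection{Our Contribution}

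We give a new proof of the main theorem of~\cite{DGKPR26}, with $O$ in place of $\widetilde O$.

\begin{theorem}\label{thm:upper}
Let $\epsilon\ge0$ and $\omega>0$. Every $g:\F^n\to\pmone$ with $\|\hat g\|_1\le m$ has a non-adaptive $(\epsilon,\omega)$-tolerant linear isomorphism tester that makes $O((m/\omega)^4)$ queries.
\end{theorem}

The tester of~\cite{DGKPR26} hashes the spectrum into cosets, estimates their weights and discards the light ones. It then evaluates the dominant character of each remaining coset by amplified self-correction, recovers the linear relations among these characters, and finally estimates their coefficients. Our tester never has to detect, evaluate or relate the heavy characters. They occur only in the analysis, which is given in full in Section~\ref{sec:upper}.

The second theorem of~\cite{DGKPR26} also has a direct proof, independent of the first.

\begin{theorem}\label{thm:lower}
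For all $m\ge1$ and $n\ge3m$ there is a function $h:\F^n\to\pmone$ with $\|\hat h\|_1\le m$ for which every $(0,1/4)$-tolerant linear isomorphism tester, adaptive or not, makes $\Omega(m^2)$ queries.
\end{theorem}

The condition $m\ge1$ is necessary, since every Boolean $h$ has $\|\hat h\|_1\ge|h(0)|=1$.

\section{Proof ideas}

\subsection{Proof idea of Theorem~\ref{thm:upper}}

As in~\cite{WY13,DGKPR26}, it is enough to learn the Fourier coefficients of $f$ to within $O(1/t)$, where $t\approx m/\omega$, and only up to a change of basis. For a function of $d$ variables, $O(dt^2)$ random samples estimate all $2^d$ coefficients to this accuracy. We show that $f$ can be replaced by its restriction to a random subspace of dimension $d=2t^2$, which gives $O(t^4)$ queries.

There are at most $t^2$ coefficients of magnitude at least $1/t$. On their span, the restriction acts exactly like a change of basis. What must be ruled out is that the other coefficients add up to a new large one. For this we use the trace method, that is, we bound the largest coefficient by a high moment of the spectrum. The $t$-th moment is an average over $t-1$ random points, and so few points cannot tell the subspace from the whole space.

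\subsection{Proof idea of Theorem~\ref{thm:lower}}

We keep the hard instances of~\cite{DGKPR26}: Maiorana--McFarland functions encoding a matrix of either full or low rank. A query reveals one linear equation on one row. After $s^2$ queries, at most $s$ rows have received more than $s$ equations. In a random matrix of rank about $3s$, we spend $s$ dimensions on making these rows uniform. The other $2s$ dimensions suffice to make the few answers from each remaining row uniform.

\section{Background}

Unless stated otherwise, random objects are uniform and independent. For $\alpha\in\F^n$ let $\chi_\alpha(x)=(-1)^{\langle\alpha,x\rangle}$. A function $u:\F^n\to\mathbb R$ has the expansion $u=\sum_\alpha\hat u(\alpha)\chi_\alpha$, where $\hat u(\alpha)=\E[u\chi_\alpha]$. We write $\|\hat u\|_\infty=\max_\alpha|\hat u(\alpha)|$. Plancherel's identity~\cite[Chapter~1]{OD14} states that $\E[uv]=\sum_\alpha\hat u(\alpha)\hat v(\alpha)$. Hence $\sum_\alpha\hat f(\alpha)^2=1$ for Boolean $f$, and
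\begin{equation}\label{eq:holder}
|\E[uv]|\le\|\hat u\|_\infty\,\|\hat v\|_1 .
\end{equation}
For every matrix $M$ we have $\chi_\alpha\circ M=\chi_{M^{\mathsf T}\alpha}$, so composing with an invertible matrix permutes the Fourier coefficients. For $t\ge2$,
\begin{equation}\label{eq:moment}
\sum_\alpha\hat u(\alpha)^t=\E_{x_1,\dots,x_{t-1}}\bigl[u(x_1)\cdots u(x_{t-1})\,u(x_1+\dots+x_{t-1})\bigr],
\end{equation}
as one sees by expanding the last factor into characters.

\begin{fact}\label{fact:rank}
A random linear map into $\F^b$ is injective on a fixed subspace of dimension at most $a$, except with probability at most $2^{a-b}$. In particular, $a$ random vectors in $\F^b$ are linearly independent, except with probability at most $2^{a-b}$.
\end{fact}

Indeed, each nonzero vector of the subspace is sent to $0$ with probability $2^{-b}$.

\begin{fact}[Hoeffding~\cite{Hoe63}]\label{fact:hoeffding}
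The average of $q$ independent random variables in $[-1,1]$ differs from its expectation by more than $\eta$ with probability at most $2e^{-q\eta^2/2}$.
\end{fact}

\section{A sampling tester for linear isomorphism}\label{sec:upper}

For $n>d$, a \emph{random $d$-restriction} is a matrix $L\in\F^{n\times n}$ whose first $d$ columns are random and whose other columns are zero. For $n\le d$ it is the identity matrix. In both cases $f\circ L$ depends only on the first $\min(d,n)$ variables.

\begin{lemma}[Restriction lemma]\label{lem:restriction}
Let $f:\F^n\to\pmone$, let $t\ge10$ be an even integer, and let $L$ be a random $d$-restriction with $d=2t^2$. With probability at least $9/10$ there is a matrix $B\in\GL$ such that
\[
\bigl\|\hat{f\circ L}-\hat{f\circ B}\bigr\|_\infty\le 3/t .
\]
\end{lemma}

We first deduce the theorem and then prove the lemma.

\subsection{Proof of Theorem~\ref{thm:upper}}

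We may assume $\omega\le1$, since otherwise there are no No instances. Then $m/\omega\ge1$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1.} Parameters: $t=10\lceil m/\omega\rceil$, \ $d=2t^2$, \ $q=4t^4$.

\medskip
\textbf{Step 1:} Draw a random $d$-restriction $L$ and random points $x_1,\dots,x_q\in\F^n$. Query $f$ at $Lx_1,\dots,Lx_q$.

\medskip
\textbf{Step 2:} Let $V\subseteq\F^n$ consist of the vectors supported on the first $\min(d,n)$ coordinates. Define $f^*:\F^n\to\mathbb R$ by
\[
\hat{f^*}(\alpha)=\frac1q\sum_{i=1}^q f(Lx_i)\chi_\alpha(x_i)\ \text{ for }\alpha\in V,
\qquad \hat{f^*}(\alpha)=0\ \text{ for }\alpha\notin V.
\]
\textbf{Step 3:} Compute $\rho=\max_{A\in\GL}\E[f^*\cdot(g\circ A)]$. Accept if $\rho\ge1-2\epsilon-\omega$, and reject otherwise.
\end{minipage}}
\end{center}

The algorithm is non-adaptive and makes $q=O((m/\omega)^4)$ queries.

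Fix $L$. Both $\hat{f^*}$ and $\hat{f\circ L}$ vanish outside $V$. For $\alpha\in V$, the number $\hat{f^*}(\alpha)$ is an average of $q$ independent signs with mean $\hat{f\circ L}(\alpha)$. By Fact~\ref{fact:hoeffding} and a union bound over $V$, we have $\|\hat{f^*}-\hat{f\circ L}\|_\infty\le1/t$, except with probability at most $2^d\cdot2e^{-d}<1/10$. Together with Lemma~\ref{lem:restriction}, this gives, with probability at least $4/5$, a matrix $B\in\GL$ with
\[
\bigl\|\hat{f^*}-\hat{f\circ B}\bigr\|_\infty\le4/t .
\]
In that event, \eqref{eq:holder} shows that every $A\in\GL$ satisfies
\[
\bigl|\E[f^*\cdot(g\circ A)]-\E[(f\circ B)\cdot(g\circ A)]\bigr|\le 4m/t<\omega .
\]
The second expectation equals $1-2\Pr_x[f(BA^{-1}x)\ne g(x)]$, so its maximum over $A$ is $1-2\dL(f,g)$. Therefore $|\rho-(1-2\dL(f,g))|<\omega$. Step~3 thus accepts if $\dL(f,g)\le\epsilon$ and rejects if $\dL(f,g)\ge\epsilon+\omega$. \qed

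\subsection{Proof of Lemma~\ref{lem:restriction}}

If $n\le d$, take $B=L=I$. Otherwise let $S=\{\alpha:|\hat f(\alpha)|\ge1/t\}$ and write $f=p+u$, where $p=\sum_{\alpha\in S}\hat f(\alpha)\chi_\alpha$. From $\sum_\alpha\hat f(\alpha)^2=1$ we get $|S|\le t^2$ and $\sum_{\alpha\in S}|\hat f(\alpha)|\le t$, and also
\begin{equation}\label{eq:light}
\|\hat u\|_\infty\le1/t,\qquad \sum_\alpha\hat u(\alpha)^t\le t^{2-t},\qquad |u(x)|\le1+t\le2t\ \text{ for all }x .
\end{equation}

\paragraph{The heavy part.}
The transpose $L^{\mathsf T}$ is a random linear map into $\F^d\times\{0\}$. By Fact~\ref{fact:rank} it is injective on the span of $S$, except with probability at most $2^{t^2-d}=2^{-t^2}$. An injective linear map from a subspace of $\F^n$ into $\F^n$ extends to an invertible one, which we call $B^{\mathsf T}$. Then $B^{\mathsf T}\alpha=L^{\mathsf T}\alpha$ for all $\alpha\in S$, so $p\circ L=p\circ B$.

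\paragraph{The light part.}
Apply \eqref{eq:moment} to $u\circ L$ and exchange the expectations:
\[
\E_L\sum_\alpha\hat{u\circ L}(\alpha)^t
=\E_{x_1,\dots,x_{t-1}}\,\E_L\bigl[u(Lx_1)\cdots u(Lx_{t-1})\,u(Lx_1+\dots+Lx_{t-1})\bigr].
\]
Suppose that the truncations of $x_1,\dots,x_{t-1}$ to their first $d$ coordinates are linearly independent. Then $Lx_1,\dots,Lx_{t-1}$ are independent and uniform in $\F^n$, so the inner expectation equals $\sum_\alpha\hat u(\alpha)^t$ by \eqref{eq:moment}. The other case has probability at most $2^{t-d}$ by Fact~\ref{fact:rank}. Hence, by \eqref{eq:light},
\[
\E_L\sum_\alpha\hat{u\circ L}(\alpha)^t\le t^{2-t}+2^{t-d}(2t)^t=t^{2-t}+\Bigl(\frac{4t}{4^t}\Bigr)^{t}\le\frac{t^2+1}{t^t}.
\]
Since $t$ is even, every term of the sum is nonnegative, and Markov's inequality gives
\[
\Pr_L\bigl[\|\hat{u\circ L}\|_\infty>2/t\bigr]\le\frac{t^2+1}{2^t}\le\frac{101}{1024}.
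\]

The two failure probabilities add up to less than $1/10$. When neither failure occurs, $f\circ L-f\circ B=u\circ L-u\circ B$, and each Fourier coefficient of this function has magnitude at most $2/t+1/t$. \qed

\section{A direct lower bound for testing linear isomorphism}

Let $r=2^\ell\ge256$, $s=r/16$ and $N\ge2r$, and put $n=N+\ell$. Note that $s\ge16$ and $\ell\le s$. Index the rows $C_y$ of a matrix $C\in\F^{r\times N}$ by $y\in\F^\ell$. Following~\cite{DGKPR26}, we encode $C$ by the Maiorana--McFarland function
\[
f_C(x,y)=(-1)^{\langle C_y,x\rangle},\qquad (x,y)\in\F^N\times\F^\ell .
\]
Expanding the indicator of $y=w$ into characters gives
\begin{equation}\label{eq:mm}
f_C=\frac1r\sum_{w,\beta\in\F^\ell}(-1)^{\langle\beta,w\rangle}\,\chi_{(C_w,\beta)} .
\end{equation}
Let $h$ be the function that encodes the matrix $(I_r\mid0)$, whose rows are unit vectors $e_w$. Its nonzero Fourier coefficients sit at the $r^2$ points $(e_w,\beta)$ and equal $\pm1/r$. Thus $\|\hat h\|_1=r$.

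\begin{claim}\label{claim:far}
If $C$ has rank $r$, then $\dL(f_C,h)=0$. If $C$ has rank at most $3s$, then $\dL(f_C,h)\ge1/4$.
\end{claim}

\begin{proof}
In the first case, add rows to $C$ to get an invertible $N\times N$ matrix $M$. Then $f_C(x,y)=h(Mx,y)$.

In the second case, let $A\in\GL$. By \eqref{eq:mm}, the Fourier support of $f_C\circ A$ lies in a subspace $W$ of dimension at most $3s+\ell\le r/4$. Points $(e_w,\beta)$ with distinct $w$ are linearly independent, so $W$ contains such points for at most $r/4$ values of $w$. Hence $\sum_{\alpha\in W}\hat h(\alpha)^2\le1/4$. By Plancherel and Cauchy--Schwarz, $\E[(f_C\circ A)\cdot h]\le1/2$, so the two functions differ on at least a quarter of all inputs.
\end{proof}

\begin{remark}
The arXiv version of~\cite{DGKPR26} argues at this point that $f_C$ has at most $r\cdot\operatorname{rank}(C)$ nonzero Fourier coefficients. By \eqref{eq:mm} it has $r^2$ of them whenever the rows of $C$ are distinct, which can happen at rank $\ell$. This is why we use the dimension of the support and not its size.
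\end{remark}

\subsection{Proof of Theorem~\ref{thm:lower}}

For $m<256$, take the constant function $1$; a tester needs at least one query to tell it from $-1$. Otherwise let $r=2^\ell$ be the largest power of two not exceeding $m$. Then $N=n-\ell\ge2r$, and we take $h$ as above.

Let $C\in\F^{r\times N}$, $G\in\F^{r\times3s}$ and $U\in\F^{3s\times N}$ be random matrices. We compare $f_C$ with $f_{GU}$ one transcript at a time, a standard device (see, e.g.,~\cite{Pat08}).

\begin{claim}\label{claim:transcript}
Prescribe values at no more than $s^2$ points of $\F^n$, and let $T$ be the set of matrices whose encodings take these values. Then $\Pr[GU\in T]\ge\frac9{10}\Pr[C\in T]$.
\end{claim}

\begin{proof}
Assume $T\ne\emptyset$. Each prescribed value is a linear equation on one row. After deleting redundant equations, we can write
\[
T=\{Z\in\F^{r\times N}:\ Z_yX_y=b_y\text{ for all }y\},
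\]
where $X_y\in\F^{N\times k_y}$ has linearly independent columns and $\sum_yk_y\le s^2$. Thus $\Pr[C\in T]=\prod_y2^{-k_y}$. The set $H=\{y:k_y>s\}$ has at most $s$ elements. We reveal $G$ and $U$ in three stages.

First reveal the rows $G_y$ with $y\in H$. By Fact~\ref{fact:rank} they are linearly independent with probability at least $1-2^{-s}$. Condition on any such outcome. For a fixed invertible $M$, replacing $(G,U)$ by $(GM,M^{-1}U)$ changes neither $GU$ nor the distribution of the unrevealed entries. We may therefore assume that the revealed rows are the first $|H|$ unit vectors.

Next reveal $U$. Its first $|H|$ rows are the rows of $GU$ indexed by $H$, and they satisfy their equations with probability $\prod_{y\in H}2^{-k_y}$. The last $2s$ rows of $U$ are independent of this event. For $y\notin H$, the last $2s$ rows of $UX_y$ form a random $2s\times k_y$ matrix with $k_y\le s$. So, by Fact~\ref{fact:rank}, with conditional probability at least $1-r2^{-s}$ every $UX_y$ with $y\notin H$ has linearly independent columns.

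Finally, given such a $U$, reveal the rows $G_y$ with $y\notin H$. The vectors $G_yUX_y$ are independent and uniform, so they take the values $b_y$ with probability $\prod_{y\notin H}2^{-k_y}$. Altogether,
\[
\Pr[GU\in T]\ge(1-2^{-s})(1-r2^{-s})\prod_y2^{-k_y}\ge\frac9{10}\Pr[C\in T],
\]
because $r=16s$ and $s\ge16$.
\end{proof}

Suppose that a tester for $h$ makes at most $s^2$ queries. Once its coins are fixed, it is a decision tree. Sum Claim~\ref{claim:transcript} over the accepting leaves and average over the coins. Since $C$ has rank $r$ with probability at least $1-2^{-r}$, the first part of Claim~\ref{claim:far} gives
\[
\Pr[f_{GU}\text{ is accepted}]\ge\frac9{10}\Pr[f_C\text{ is accepted}]\ge\frac9{10}\cdot(1-2^{-r})\cdot\frac23>\frac13 .
\]
But $GU$ always has rank at most $3s$, so $f_{GU}$ is a No instance, a contradiction. Every tester therefore makes more than $s^2\ge(m/32)^2$ queries. \qed

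\section{Conclusion}

Translating the argument of a function changes only the signs of its Fourier coefficients. Both proofs therefore cover affine isomorphism, an extension also noted in~\cite{DGKPR26}: Step~3 maximizes over invertible affine maps, and the proof of Claim~\ref{claim:far} is unchanged. We have not narrowed the gap between $m^2$ and $m^4$ for constant $\omega$.

\begin{thebibliography}{99}

\bibitem{AK13}
A.~N. Alekseychuk and S.~N. Konyushok.
An improved test of Boolean functions for $k$-dimensionality.
\emph{Cybernetics and Systems Analysis} 49, 2013. doi:10.1007/s10559-013-9498-z.

\bibitem{BGRS12}
A.~Bhattacharyya, E.~Grigorescu, P.~Raghavendra and A.~Shapira.
Testing odd-cycle-freeness in Boolean functions.
In \emph{SODA}, 2012. arXiv:1105.1325.

\bibitem{Chen26}
K.~Chen.
Exponential quantum advantage in testing Fourier dimensionality.
arXiv:2609.25816, 2026.

\bibitem{DGKPR26}
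S.~Datta, A.~Ghosh, C.~Kayal, M.~Paraashar and M.~Roy.
Spectral norm, economical sieve, and linear invariance testing of Boolean functions.
In \emph{STACS}, LIPIcs 364, Article 30, 2026. arXiv:2308.02662.

\bibitem{DLM07}
I.~Diakonikolas, H.~K. Lee, K.~Matulef, K.~Onak, R.~Rubinfeld, R.~A. Servedio and A.~Wan.
Testing for concise representations.
In \emph{FOCS}, 2007.

\bibitem{GOSSW11}
P.~Gopalan, R.~O'Donnell, R.~A. Servedio, A.~Shpilka and K.~Wimmer.
Testing Fourier dimensionality and sparsity.
\emph{SIAM Journal on Computing} 40(4), 2011.

\bibitem{GWX13}
E.~Grigorescu, K.~Wimmer and N.~Xie.
Tight lower bounds for testing linear isomorphism.
In \emph{RANDOM}, 2013. ECCC TR13-090.

\bibitem{HL13}
H.~Hatami and S.~Lovett.
Estimating the distance from testable affine-invariant properties.
In \emph{FOCS}, 2013. arXiv:1306.0649.

\bibitem{HR15}
I.~Haviv and O.~Regev.
The list-decoding size of Fourier-sparse Boolean functions.
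In \emph{CCC}, 2015. arXiv:1504.01649.

\bibitem{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association} 58, 1963.

\bibitem{OD14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{Pat08}
J.~Patarin.
The ``coefficients H'' technique.
In \emph{Selected Areas in Cryptography}, 2008.

\bibitem{SS24}
A.~A. Sherstov and A.~A. Storozhenko.
The communication complexity of approximating matrix rank.
In \emph{FOCS}, 2024.

\bibitem{WY13}
K.~Wimmer and Y.~Yoshida.
Testing linear-invariant function isomorphism.
In \emph{ICALP}, 2013.

\end{thebibliography}

\end{document}
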